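\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\de}{\partial}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\ha}{\widehat{\boldsymbol{\alpha}}}
\newcommand{\hb}{\widehat{\boldsymbol{\beta}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
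\newcommand{\HH}{\mathcal{H}}
\newcommand{\xist}{\xi_{\rm st}}
\newcommand{\deff}{\textbf}

\title{Comparing $EH$ and $\LL^-$ via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golla showed that, for Legendrian knots in the standard contact 3-sphere, the sutured invariant $EH(L)$ carries the same information as the pair $\LL^-(L)$, $\LL^-(-L)$. We give a short proof. On the Heegaard diagram of an open book, the knot Floer complexes of the two orientations of $L$ are, degree by degree, subcomplexes of $\CF(-S^3)$. In complementary degrees their sum is the whole complex and their intersection is a summand of the sutured complex, so the theorem follows from the Mayer--Vietoris sequence.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory attaches several invariants to a Legendrian knot $L$. In 2007, Honda, Kazez and Mati\'c \cite{HKM1} defined a class $EH(L)$ in Juh\'asz's sutured Floer homology \cite{Ju} of the complement of $L$. In 2008, Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} defined classes $\widehat{\LL}(L)$ and $\LL^-(L)$ in knot Floer homology. Unlike $EH(L)$, these depend on an orientation of $L$, so there are also classes for the reversed knot $-L$.

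Stipsicz and V\'ertesi \cite{SV} soon recovered $\widehat{\LL}(L)$ from $EH(L)$. For knots in the standard contact sphere, the comparison was completed by Golla.

\begin{thm}[\cite{Go1}]\label{mainthm}
Let $L_0$ and $L_1$ be oriented Legendrian knots in $(S^3,\xist)$ of the same topological type. Each of the following conditions implies the other:
\begin{itemize}
\item[(i)] $EH(L_0)=EH(L_1)$;
\item[(ii)] $\LL^-(L_0)=\LL^-(L_1)$ and $\LL^-(-L_0)=\LL^-(-L_1)$.
\end{itemize}
\end{thm}

Golla's proof describes the sutured groups of the knot complement using bordered Floer homology \cite{LOT}, and relies on his computation of the gluing maps for Legendrian stabilisations \cite{Go2}. It then identifies a direct limit of these groups with $HFK^-$, and follows the contact class into the limit, using Rasmussen's description of bypass maps and a winding argument of Hedden \cite{He}. Etnyre, Vela-Vick and Zarev \cite{EVZ} use bordered sutured Floer homology to identify the limit and its contact class for nullhomologous knots in any contact 3-manifold. They also show that the pair $\LL^-(\pm L)$ does not determine $EH(L)$ in that generality.

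The proof given here uses no gluing maps, stabilisations of $L$, limits or bordered theory. The diagrams defining $\LL^-(L)$ and $\LL^-(-L)$ differ only in the position of one basepoint, and the two positions are opposite corners at an intersection point $p$. The relation among the four multiplicities of a domain at $p$ shows that the sum of the two Alexander gradings takes just two consecutive values. This gives short exact sequences
\[
0\to SFC_s\to CFK^-_s(L)\oplus CFK^-_t(-L)\to\CF(-S^3)\to0,
\]
where subscripts are Alexander degrees and $s+t=tb(L)+1$. The first map takes the generator representing $EH(L)$ to those representing $\LL^-(\pm L)$. The second is onto in homology, because $c(\xist)$ generates $\HF(-S^3)$; hence the first is injective in homology. It only remains to check that the first map is independent of the diagram, and this is another local computation at $p$. The same argument gives Golla's refinement for overtwisted spheres (Theorem \ref{refined}). We neither use nor reprove the results on direct limits.

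Several ingredients have appeared before. The sutured diagram is the one used in \cite{SV}. After forgetting the filtrations, our first map is the contact 2-handle map of Juh\'asz and Zemke \cite{JZ}, and the proof that it is well defined follows the small-triangle arguments of \cite{HKM2, JZ}. An abstract description of the sutured group as a mapping cone of two filtration levels is due to Eftekhary \cite{Ef}; see also \cite{HL}. What seems to be new is that this cone is realised by inclusions of subcomplexes on a single diagram, where all the contact classes are visible.

\vskip 0.2cm

{\bf Organisation}. Section \ref{background} fixes conventions and lists the results we quote. In Section \ref{filtrations} we construct the exact sequence and show that its first map is natural. Theorem \ref{mainthm} and its refinement are deduced in Section \ref{last}.

\section{Floer homology and Legendrian invariants}\label{background}

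\subsection{Framed knots}

Let $V=\R/\Z\times D^2$, and let $N=\R/\Z\times[-1,1]\subset V$ be the annulus with oriented coordinates $(u,v)$. Mark the points
\[
z=(1/2,0),\qquad w_+=(0,1/2),\qquad w_-=(0,-1/2).
\]
Consider straight segments in the strip $|u|<1/4$ that join the two components of $\de N$. Such a segment is an \deff{$a$-arc} if it passes to the right of $w_+$ and to the left of $w_-$. It is a \deff{$b$-arc} if it passes to the left of $w_+$ and to the right of $w_-$. Each of the two families is convex.

An $a$-arc $a$ and a $b$-arc $b$ meet at a single point $p$, and cut $N$ into three regions (Figure \ref{annulus}, left). The top and bottom corners at $p$ belong to triangles containing $w_+$ and $w_-$. The left and right corners both belong to the region containing $z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (-2.2,1.5)--(2.2,1.5) (-2.2,-1.5)--(2.2,-1.5);
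\draw[dashed] (-2.2,-1.5)--(-2.2,1.5) (2.2,-1.5)--(2.2,1.5);
\draw[red,thick] (-1,-1.5)--(1,1.5) node[above]{$a$};
\draw[blue,thick] (1,-1.5)--(-1,1.5) node[above]{$b$};
\fill (0,0) circle (1.3pt) node[left=2pt]{$p$};
\fill (0,0.75) circle (1.3pt) node[above]{$w_+$};
\fill (0,-0.75) circle (1.3pt) node[below]{$w_-$};
\fill (2.2,0) circle (1.3pt) node[left]{$z$};
\begin{scope}[xshift=5.6cm]
\fill[gray!30] (0,0)--(0.6,0.6)--(0.6,-0.6)--cycle;
\draw (-2.2,1.5)--(2.2,1.5) (-2.2,-1.5)--(2.2,-1.5);
\draw[dashed] (-2.2,-1.5)--(-2.2,1.5) (2.2,-1.5)--(2.2,1.5);
\draw[red,thick] (-1.5,-1.5)--(1.5,1.5) node[above]{$a$};
\draw[blue,thick] (1.5,-1.5)--(-1.5,1.5) node[above]{$b$};
\draw[green!50!black,thick] (0.6,-1.5)--(0.6,1.5) node[above]{$a'$};
\fill (0,0) circle (1.3pt) node[left=3pt]{$p$};
\fill (0.6,0.6) circle (1.3pt) node[below right]{$\theta$};
\fill (0.6,-0.6) circle (1.3pt) node[above right]{$p'$};
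\node at (0.38,0) {$d$};
\node at (-0.15,1) {$e_1$};
\node at (0.88,1.25) {$e_2$};
\node at (0.88,-1.28) {$e_3$};
\node at (-0.15,-1) {$e_4$};
\node at (-1.5,0) {$0$};
\node at (1.7,0) {$0$};
\end{scope}
\end{tikzpicture}
\caption{The annulus $N$; the dashed sides are identified. On the right are the arc $a'$ and the multiplicities used in the proof of Proposition \ref{natural}, with the triangle $\Delta$ shaded.}\label{annulus}
\end{figure}

A \deff{framed knot} is an orientation-preserving embedding $V\subset S^3$. It determines a sutured manifold $(M,\Gamma)$, where $M=S^3\setminus{\rm Int}(V)$ and $\Gamma=-\de N$. It also determines two based knots in $V$: join $z$ to $w_\pm$ once in $N\setminus a$ and once in $N\setminus b$, and push the two paths off $N$ to opposite sides. These knots can be chosen independently of $a$ and $b$, and they are isotopic to the core of $V$ with its two orientations. We call them $K$ (for $w_+$) and $-K$ (for $w_-$).

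\subsection{The Floer groups}

Coefficients are in $\F=\Z/2\Z$, and Heegaard diagrams are embedded in the manifolds they represent. We count curves in Lipshitz's cylindrical setting \cite{Li}, with almost complex structures that are split over $N$ and generic elsewhere.

As is customary for contact invariants, the $\beta$-curves are listed first. Thus the boundary of the domain of $\phi\in\pi_2(\x,\y)$ runs from $\x$ to $\y$ along the $\beta$-curves. For a diagram $\HH=(\Sigma_0,\ba,\bb)$ of $(M,\Gamma)$ we write $SFC(\HH)=SFC(\Sigma_0,\bb,\ba)$, with homology $SFH(-M,-\Gamma)$.

A diagram of a knot $K\subset S^3$ with basepoints $w,z$ gives a complex $CFK^-(-S^3,K)$ over $\F[U]$, with differential
\[
\de\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1,\ n_z(\phi)=0}}\#\widehat{\mathcal M}(\phi)\,U^{n_w(\phi)}\,\y;
\]
see \cite{OSz2, LOSS}. Any two generators are joined by some $\phi\in\pi_2(\x,\y)$, and the Alexander grading satisfies
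\begin{equation}\label{alex}
A(\y)-A(\x)=n_w(\phi)-n_z(\phi).
\end{equation}
Multiplication by $U$ lowers $A$ by one. Setting $U=1$ gives the complex $\CF(-S^3)$ with basepoint $z$, whose homology is $\F$. Since $H_2(S^3)=H_2(M)=0$, all these diagrams are admissible.

To compare classes coming from different diagrams one needs naturality, which is due to Juh\'asz, Thurston and Zemke.

\begin{thm}[{\cite[Theorems 1.8, 1.9 and Section 2]{JTZ}}]\label{JTZ}
Any two diagrams of a balanced sutured manifold (respectively, of a based knot in $S^3$) are connected by isotopies and handleslides of the curves, (de)stabilisations, and ambient isotopies fixing the boundary (respectively, the knot). The resulting isomorphism on $SFH$ (respectively, $HFK^-$) is independent of the sequence of moves.
\end{thm}

Isotopies and handleslides act by counting triangles with one vertex at the top generator. A stabilisation adds the new intersection point to each generator, for a suitably stretched complex structure. Ambient isotopies act by push-forward, and changes of almost complex structure by continuation maps.

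\subsection{Legendrian invariants}\label{legendrian}

Let $L\subset(S^3,\xi)$ be an oriented Legendrian knot. Following \cite{LOSS}, choose an open book supporting $\xi$ such that $L$ is a homologically essential curve on a page $S$, and the page framing is the contact framing. Choose a basis of arcs $a_0,\dots,a_k$ for $S$ such that $a_0$ crosses $L$ once and the others miss $L$. Let $b_i$ be a push-off of $a_i$ whose endpoints have been moved in the positive direction along $\de S$, and which meets $a_i$ in one point $x_i$. On the Heegaard surface $\Sigma=S\cup-S$ these arcs close up to curves $\alpha_i$ and $\beta_i$.

Identify $V$ with a standard neighbourhood of $L$, so that $N$ is a neighbourhood of $L$ in $S$ and $K$ has the orientation of $L$. We can arrange that $\alpha_0\cap N$ is an $a$-arc, that $\beta_0\cap N$ is a $b$-arc, that $x_0=p$, and that the other curves miss $N$. Put $\x_L=\{p,x_1,\dots,x_k\}$. We use the following facts.

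\begin{itemize}
\item[(F1)] With basepoints $w_\pm$ and $z$, the generator $\x_L$ is a cycle representing $\LL^-(\pm L)\in HFK^-(-S^3,\pm K)$. This is the definition in \cite{LOSS}.
\item[(F2)] With the basepoint $z$ alone, $\x_L$ represents the contact class $c(\xi)\in\HF(-S^3)$ \cite{HKM2}. Moreover $c(\xist)\neq0$ \cite{OSz3}.
\item[(F3)] Removing ${\rm Int}(N)$ from $\Sigma$ and erasing $\alpha_0$ and $\beta_0$ gives a diagram of $(M,\Gamma)$, in which $\{x_1,\dots,x_k\}$ represents $EH(L)$ \cite[Section 4]{SV}. Indeed, this is the diagram of the partial open book obtained by restricting the monodromy to $S\setminus{\rm Int}(N)$.
\item[(F4)] The Alexander degree of $\x_L$ in $CFK^-(-S^3,\pm K)$ is $(tb(L)\mp r(L)+1)/2$ \cite[Theorem 1.6]{OS}.
\end{itemize}

The equalities in Theorem \ref{mainthm} refer to an identification of the two knots by a diffeomorphism of $S^3$ isotopic to the identity. If $tb(L_0)=tb(L_1)$, this can be adjusted to identify their parametrised neighbourhoods. We fix \emph{any} such identification, and use it throughout. The invariants of both knots then lie in the groups $SFH(-M,-\Gamma)$ and $HFK^-(-S^3,\pm K)$ of one framed knot. If $tb(L_0)\neq tb(L_1)$, the classes $EH(L_i)$ belong to different sutures, and (i) is understood to be false.

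\section{Two filtrations on $\CF(-S^3)$}\label{filtrations}

No contact geometry is involved in this section. Fix a framed knot and a diagram $\HH=(\Sigma_0,\ba,\bb)$ of $(M,\Gamma)$.

\subsection{Completed diagrams}

We begin by reversing the operation in (F3).

\begin{defn}
A \deff{completion} of $\HH$ is a Heegaard diagram $(\Sigma,\ha,\hb)$ of $S^3$ with
\[
\Sigma=\Sigma_0\cup N,\qquad \ha=\ba\cup\{\alpha_0\},\qquad \hb=\bb\cup\{\beta_0\},
\]
such that $a=\alpha_0\cap N$ is an $a$-arc and $b=\beta_0\cap N$ is a $b$-arc.
\end{defn}

With basepoints $w_\pm$ and $z$, a completion is a diagram of $\pm K$.

\begin{lemma}\label{completions}
Completions exist. Any two completions of $\HH$ differ by isotopies of $\alpha_0$ and $\beta_0$, during which they meet $N$ in an $a$-arc and a $b$-arc, and by slides of $\alpha_0$ over $\ba$ and of $\beta_0$ over $\bb$, performed in $\Sigma_0$.
\end{lemma}

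\begin{proof}
Compressing $\Sigma_0$ along $\ba$ gives an annulus $R$ parallel to one half of $\de V\setminus\Gamma$. Hence $R\cup N$ bounds a solid torus isotopic to one half of $V$. The possible curves $\alpha_0$ are the meridians of this solid torus that meet $N$ in an $a$-arc and miss the discs created by the compression.

The $a$-arcs form a convex set. Once $a$ is fixed, there is exactly one arc in $R$, up to isotopy relative to its endpoints, that closes it up to a meridian. This arc can be pushed off any finite family of disjoint discs in ${\rm Int}(R)$, and moving it across one of the compression discs is a handleslide. The same applies to $\beta_0$.
\end{proof}

Fix a completion. Let $C=\CF(\Sigma,\hb,\ha,z)$, and let $A_\pm$ be the Alexander grading of $\pm K$. For a generator $\x$, set $\eps(\x)=1$ if $p\in\x$ and $\eps(\x)=0$ otherwise. The boundary conditions on a domain say that, at $p$, the top and bottom multiplicities minus the left and right ones add up to $\eps(\y)-\eps(\x)$. That is,
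\begin{equation}\label{corner}
n_{w_+}(\phi)+n_{w_-}(\phi)-2n_z(\phi)=\eps(\y)-\eps(\x)\qquad\text{for all }\phi\in\pi_2(\x,\y).
\end{equation}
To check the sign, note that the oriented boundary of the right-hand corner leaves $p$ along $b$, so this is an initial corner.

\begin{lemma}\label{chainmap}
The assignment $\y\mapsto\y\cup\{p\}$ identifies $SFC(\HH)$ with the subcomplex $D\subset C$ spanned by the generators with $\eps=1$. The same formula defines chain maps
\[
\Phi_\pm\colon SFC(\HH)\to CFK^-(-S^3,\pm K).
\]
\end{lemma}

\begin{proof}
The assignment is a bijection onto the generators containing $p$. Suppose that $\eps(\x)=1$, and that $\phi\in\pi_2(\x,\y)$ has nonnegative multiplicities and $n_z(\phi)=0$. By \eqref{corner}, $\eps(\y)=1$ and $n_{w_\pm}(\phi)=0$. So the domain vanishes on $N$, and $\phi$ contributes no power of $U$.

A holomorphic curve in such a class is the disjoint union of the trivial strip at $p$ and a curve lying over $\Sigma_0$. The latter has no boundary on $\alpha_0$ or $\beta_0$, since each attaching circle carries exactly one boundary arc. It is therefore one of the curves counted in $SFC(\HH)$. Conversely, adding the trivial strip to one of those curves gives a curve of the same index in the completed diagram.
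\end{proof}

\subsection{The exact sequence}

For $s\in\Z$, let $C^s_\pm\subset C$ be spanned by the generators with $A_\pm\ge s$. This is a subcomplex by \eqref{alex}. The map $\x\mapsto U^{A_\pm(\x)-s}\x$ identifies it with the summand of $CFK^-(-S^3,\pm K)$ in Alexander degree $s$. Let $D^s\subset D$ be spanned by the generators with $\eps=1$ and $A_+=s$.

\begin{prop}\label{MV}
There is an integer $m$ such that every generator satisfies
\begin{equation}\label{sum}
A_+(\x)+A_-(\x)=m+\eps(\x).
\end{equation}
If $s+t=m+1$, then $C^s_++C^t_-=C$ and $C^s_+\cap C^t_-=D^s$. In particular, $D=\bigoplus_sD^s$ as a complex, and there are exact sequences of complexes
\[
0\longrightarrow D^s\xrightarrow{\ (\Phi_+,\Phi_-)\ }C^s_+\oplus C^t_-\xrightarrow{\ +\ }C\longrightarrow0.
\]
\end{prop}

\begin{proof}
Adding the two instances of \eqref{alex} and using \eqref{corner}, we see that $A_++A_--\eps$ takes the same value on any two generators. This proves \eqref{sum}.

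Let $s+t=m+1$. A generator lying in neither $C^s_+$ nor $C^t_-$ would have $A_++A_-\le m-1$, which is impossible. A generator lies in both if and only if $\eps=1$, $A_+=s$ and $A_-=t$, and by \eqref{sum} the last condition follows from the first two. Finally, on such a generator the identifications above involve no power of $U$, so the inclusions of $D^s$ are the maps $\Phi_\pm$.
\end{proof}

We write
\[
\Phi\colon SFH(-M,-\Gamma)\to HFK^-(-S^3,K)\oplus HFK^-(-S^3,-K)
\]
for the map induced by $(\Phi_+,\Phi_-)$.

\begin{cor}\label{kernel}
The dimension of $\ker\Phi$ is the number of pairs $(s,t)$ with $s+t=m+1$ such that neither $C^s_+$ nor $C^t_-$ contains a cycle generating $H_*(C)$.
\end{cor}

\begin{proof}
Different summands $H_*(D^s)$ are sent to different Alexander degrees, so $\ker\Phi$ is the direct sum of the kernels on these summands. By the long exact sequence, the kernel on $H_*(D^s)$ is isomorphic to the cokernel of $H_*(C^s_+)\oplus H_*(C^t_-)\to H_*(C)=\F$.
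\end{proof}

\subsection{Change of diagram}

The two knots in Theorem \ref{mainthm} come with different diagrams, so we need the following.

\begin{prop}\label{natural}
The map $\Phi$ commutes with the isomorphisms of Theorem \ref{JTZ}. Thus it depends only on the framed knot.
\end{prop}

\begin{proof}
We list the moves relating two completed diagrams, and then check them at the chain level.

\vskip 0.2cm

\textbf{Step 1.} Each move on $\HH$ extends to a suitable completion. An ambient isotopy of $M$ extends by the identity on $V$. An isotopy of $\ba$ extends to an isotopy of $\Sigma_0$ fixing the boundary, which drags $\alpha_0$ along. For a stabilisation, choose $\alpha_0$ and $\beta_0$ away from the disc where it takes place. For a handleslide within $\ba$, choose $\alpha_0$ disjoint from the pair of pants of the slide. This is possible because the pair of pants and two of the compression discs form a disc in the annulus $R$ of Lemma \ref{completions}. The same goes for $\bb$.

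By Theorem \ref{JTZ} and Lemma \ref{completions}, any two completed diagrams are therefore related by the following moves and their inverses:
\begin{itemize}
\item[(a)] ambient isotopies fixing $V$, and stabilisations in $\Sigma_0$;
\item[(b)] isotopies of $\ha$ or $\hb$, during which they meet $N$ only in an $a$-arc and a $b$-arc;
\item[(c)] slides of a curve over a curve other than $\alpha_0$ and $\beta_0$, along an arc in $\Sigma_0$.
\end{itemize}
The maps induced by (a) visibly commute with adding $p$ to a generator. So do the continuation maps for a change of almost complex structure, by the proof of Lemma \ref{chainmap}.

\vskip 0.2cm

\textbf{Step 2.} We put (b) and (c) in a standard form. It suffices to treat changes of $\ha$. Indeed, reversing the orientation of $\Sigma$ while exchanging $\ha$ and $\hb$ preserves the complexes and the triangle maps, and the reflection $u\mapsto-u$ exchanges $a$-arcs and $b$-arcs.

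Suppose that $\ha'=\ba'\cup\{\alpha_0'\}$ is obtained from $\ha$ by a small isotopy, possibly combined with one slide of type (c). Call this change \deff{elementary} if:
\begin{itemize}
\item each $\alpha_i'$ meets $\alpha_i$ transversely in two points and misses the other $\alpha_j$, as in the usual diagram for an isotopy or a handleslide;
\item the $a$-arc $a'=\alpha_0'\cap N$ is obtained by rotating $a$ slightly anticlockwise about a point $\theta\in a$ above $p$.
\end{itemize}
A slide is an elementary change up to isotopy. Moreover, every $\ha$ admits an elementary change without a slide, and the same $\ha'$ works for all systems $C^1$-close to $\ha$. By compactness, the ends of any isotopy of type (b) are joined by finitely many elementary changes and their inverses. So we need only consider one elementary change.

The triple $(\Sigma,\hb,\ha,\ha',z)$ is admissible. In fact $\ha$ and $\hb$ span complementary subspaces of $H_1(\Sigma)$, so its periodic domains are those of the standard diagram $(\Sigma,\ha,\ha',z)$. In the latter diagram $z$ and $w_\pm$ lie in one region. The two thin corners at $\theta$ are initial corners, since their oriented boundaries leave $\theta$ along $a$, and at least one of them belongs to a bigon. Hence the top generator is $\bT\cup\{\theta\}$, where $\bT$ is the top generator for $(\Sigma_0,\ba,\ba')$.

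\vskip 0.2cm

\textbf{Step 3.} We count triangles. Let $p'=a'\cap b$, and let $\Delta$ be the small triangle with vertices $p,\theta,p'$; it contains no basepoint. Let $\psi$ be a class of triangles from $\y\cup\{p\}$ and $\bT\cup\{\theta\}$ to a generator $\x$, with nonnegative multiplicities and $n_z(\psi)=0$.

Name its multiplicities in $N$ as on the right of Figure \ref{annulus}. Thus $d$ is the multiplicity in $\Delta$. The regions between $b$ and $a'$ have multiplicities $e_1$ (top) and $e_3$ (bottom), and those between $a'$ and $a$ have multiplicities $e_2$ (top) and $e_4$ (bottom). Set $\eps'=1$ if $p'\in\x$ and $\eps'=0$ otherwise. The corner relations at $p$, $\theta$ and $p'$ read
\[
d=1+e_1+e_4,\qquad d+e_2=1+e_1,\qquad d+e_3=\eps'+e_4.
\]
Substituting the first into the other two gives $e_2+e_4=0$ and $e_1+e_3=\eps'-1$. Hence all the $e_i$ vanish, and $d=\eps'=1$.

So the domain of $\psi$ is the disjoint union of $\Delta$ and a domain in $\Sigma_0$, and $n_{w_\pm}(\psi)=0$. By the Riemann mapping theorem, $\Delta$ has a unique holomorphic representative, which is rigid. As in Lemma \ref{chainmap}, the remaining components are exactly the curves counted by the triangle map $F$ of $(\Sigma_0,\bb,\ba,\ba')$. Therefore the triangle maps $F_\pm$ on $CFK^-(-S^3,\pm K)$ satisfy
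\[
F_\pm(\y\cup\{p\})=F(\y)\cup\{p'\},
\]
which is the required commutativity.
\end{proof}

\section{$EH$ \emph{vs} $\LL^-$}\label{last}

Let $L\subset(S^3,\xi)$ be an oriented Legendrian knot. By (F3), the open book diagram of Subsection \ref{legendrian} is a completion of a sutured diagram, and adding $p$ to the generator representing $EH(L)$ gives $\x_L$. So (F1) yields
\begin{equation}\label{EHtoL}
\Phi(EH(L))=\big(\LL^-(L),\LL^-(-L)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Either condition implies $tb(L_0)=tb(L_1)$. For (i) this is part of the statement. For (ii), the classes $\LL^-(\pm L_i)$ are nonzero, because setting $U=1$ takes them to $c(\xist)$. Their Alexander degrees therefore agree for $i=0,1$, and by (F4) the sum of the two degrees is $tb(L_i)+1$.

We can now regard $L_0$ and $L_1$ as having the same framed knot. By Proposition \ref{natural}, equation \eqref{EHtoL} holds for both with the \emph{same} map $\Phi$. Thus (i) implies (ii), and the converse will follow if $\Phi$ is injective.

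We check this on the open book diagram of $L_0$. By (F2), the cycle $\x_{L_0}$ generates $H_*(C)$. It contains $p$, so $A_+(\x_{L_0})+A_-(\x_{L_0})=m+1$. If $s+t=m+1$, then $s\le A_+(\x_{L_0})$ or $t\le A_-(\x_{L_0})$, which means that $\x_{L_0}$ lies in $C^s_+$ or in $C^t_-$. By Corollary \ref{kernel}, $\Phi$ is injective.
\end{proof}

For an arbitrary contact structure on $S^3$, the kernel of $\Phi$ is governed by the concordance invariant $\tau$ of \cite{OSz1}. This recovers the refinement of Theorem \ref{mainthm} given in \cite[Section 5]{Go1}.

\begin{thm}\label{refined}
Let $L_0,L_1\subset(S^3,\xi)$ be oriented Legendrian knots of topological type $K$, both with Thurston--Bennequin number $n$. Then
\[
\dim\ker\Phi=\max\{0,\,n-2\tau(K)\}.
\]
Condition {\rm(i)} of Theorem \ref{mainthm} always implies condition {\rm(ii)}, and the converse holds if $n\le2\tau(K)$.
\end{thm}

\begin{proof}
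Work on the open book diagram of $L_0$. By (F4) and \eqref{sum}, $m=n$. Exchanging the two basepoints of a knot diagram reverses the knot and negates the Alexander grading. So $C^s_\pm$ is the level $-s$ of the usual knot filtration for the mirror of $\mp K$. By the definition of $\tau$, which ignores the orientation of the knot and changes sign under mirroring \cite{OSz1}, the subcomplex $C^s_\pm$ contains a cycle generating $H_*(C)$ if and only if $s\le\tau(K)$.

Corollary \ref{kernel} therefore counts the pairs with $s,t>\tau(K)$ and $s+t=n+1$, and there are $\max\{0,n-2\tau(K)\}$ of them. The last assertion follows from \eqref{EHtoL} and Proposition \ref{natural}.
\end{proof}

\end{document}
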